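\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{{\hfill $\Diamond$}\par\medskip}
\def\pf{\noindent{\em Proof.}\ }
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\oA{\overline{\mathcal{A}}}
\def\oX{\overline{\mathcal{X}}}
\def\oZ{\overline{Z}}
\def\CH{\mathsf{CH}}
\def\Hdg{\mathsf{Hdg}}
\def\T{\mathsf{T}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\Q{\mathbb{Q}}
\def\ch{\mathrm{ch}}

\begin{document}

\title{The complexity of the universal 0-section over the second Voronoi compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $g\geq 3$, the 0-section of the universal semiabelian variety over the second Voronoi compactification of $\A_g$ is not a polynomial in Chow classes of degree at most $g-2$. The bound is optimal: classes of degree at most $g-1$ suffice for every even $g$ and for $g=3$. This gives a sharp form of Conjecture A of Molcho, Pandharipande, and Schmitt, who excluded formulas in classes of degree at most 2 for $g\geq 7$. We also prove that every formula for $\lambda_g$ on the same compactification involves a class of degree greater than $g-3\sqrt g$.
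\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The 0-section}

Let $\X_g\to\A_g$ be the universal principally polarized abelian variety of dimension $g$, and let $\theta$ be the symmetric theta class, normalized to vanish on the 0-section.\footnote{We work over $\mathbb{C}$. Chow and cohomology groups have $\Q$-coefficients, and $\CH^\star$ denotes the operational Chow ring.} By the work of Deninger and Murre \cite{DM}, the class of the 0-section is
\begin{equation}\label{theta}
Z_g=\frac{\theta^g}{g!}\in \CH^g(\X_g)\,.
\end{equation}

Let $\oA_g$ be the second Voronoi compactification, in the normal modular form constructed by Olsson \cite{Ol} following Alexeev \cite{Al}. The universal family extends to a semiabelian scheme
$$\pi:\oX_g\to\oA_g$$
with 0-section $s$. We denote the class of $s$ by $\oZ_g\in\CH^g(\oX_g)$. The conormal bundle of $s$ is the Hodge bundle $\mathbb{E}$. With $\lambda_i=c_i(\mathbb{E})$, we therefore have
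\begin{equation}\label{self}
s^*\oZ_g=(-1)^g\lambda_g\,.
\end{equation}

\subsection{Complexity of the 0-section}

Write $\CH^\star_{\leq k}\subset\CH^\star$ for the subalgebra generated by the classes of degree at most $k$. The {\em complexity} of a class is the least $k$ for which the class lies in $\CH^\star_{\leq k}$. By \eqref{theta}, the complexity of $Z_g$ is 1.

Molcho, Pandharipande, and Schmitt \cite[Theorems 1 and 2]{MPS} proved that $\oZ_g$ has complexity at least 2 for $g\geq 3$, and at least 3 for $g\geq 7$. Their Conjecture A predicts that the complexity is unbounded. Our main result shows that it is within 1 of the trivial upper bound $g$.

\begin{theorem}\label{main}
If $g\geq 3$, then $\oZ_g\notin\CH^\star_{\leq g-2}(\oX_g)$.
\end{theorem}

The next result shows that $g-2$ cannot be replaced by $g-1$.

\begin{theorem}\label{sharp}
If $g\geq 2$ is even, or if $g=3$, then $\oZ_g\in\CH^\star_{\leq g-1}(\oX_g)$. The complexity of $\oZ_g$ is then exactly $g-1$.
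\end{theorem}

For example, a formula for $\oZ_g$ in classes of degrees 1 and 2 exists if and only if $g\leq 3$.

\subsection{Complexity of $\lambda_g$}

The obstruction behind Theorem \ref{main} is linear in the theta class, so it is lost under the pull-back \eqref{self}. A further argument gives an asymptotically sharp bound on the base.

\begin{theorem}\label{hodge}
If $1\leq k\leq g-3\sqrt g$, then $\lambda_g\notin\CH^\star_{\leq k}(\oA_g)$.
\end{theorem}

Theorems \ref{main} and \ref{hodge} are proven in cohomology, over the open set defined by the standard cones $\langle x_1^2,\ldots,x_r^2\rangle$. They therefore hold for every toroidal compactification whose fan contains these cones, in particular for the perfect cone compactification. By pull-back, they also hold for Alexeev's space before normalization.

\subsection{Method and earlier work}

The bounds of \cite{MPS} come from computer calculations on moduli spaces of curves of genus at most 5, propagated by restriction to products. We also restrict to products, but we stay on the moduli of abelian varieties and let the factors grow with $g$. No computer calculation is needed.

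The proof of Theorem \ref{main} has two steps. First, over the standard cones, every algebraic class of degree at most $g-2$ is tautological in cohomology. Second, products of cycles of torus rank at most 1 determine the part of any tautological formula for $\oZ_g$ which is linear in theta. That part involves a generator of degree $g-1$, with a coefficient which is nonzero because of the signs of the Bernoulli numbers.

Grushevsky, Hulek, and Tommasi \cite{GHT} computed the cohomology of the standard locus in real degree less than $g$. The Hopf algebra structure defined by products is discussed there and attributed to Shepherd-Barron. We need twice their range of degrees, but only for Hodge classes, and we obtain it from the classification of Vogan and Zuckerman \cite{VZ}. Related applications of automorphic forms to $\A_g$ appear in \cite{CPT} and in Ta\"ibi's appendix to \cite{HT}.

In torus rank at most 1, the class $\lambda_g$ was computed by Ekedahl and van der Geer \cite{EvdG}, and formulas for the 0-section appear in \cite{GZ,BMP,BFIM}. Bae, Feusi, Iribar L\'opez, and Molcho \cite{BFIM} determine the tautological Chow ring there. The Bernoulli series which we use also gives the one-loop terms of Pixton's formula \cite{JPPZ}. The proof of Theorem \ref{sharp} adapts the Fourier-Mukai proof of \eqref{theta}.

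\subsection{The remaining case}

For odd $g\geq 5$, the complexity of $\oZ_g$ is $g-1$ or $g$, and we do not decide which. By Proposition \ref{upper} below, the value is $g$ exactly when the following question has a positive answer.

\vspace{8pt}
\noindent{\bf Question.} {\em For odd $g\geq 5$, is $\lambda_g\notin\CH^\star_{\leq g-1}(\oA_g)$?}
\vspace{8pt}

Our first step stops at degree $g-2$ because non-tautological Noether-Lefschetz cycles appear in degree $g-1$, see \cite{COP,GGI}. We also make no claim about $\overline{\mathcal{M}}_g$, which has many classes of low degree that are not pulled back from $\oA_g$.

\section{The standard locus}

\subsection{Strata}\label{strata}

Let $\U_g$ be the partial toroidal compactification of $\A_g$ defined by the $\mathrm{GL}_g(\mathbb{Z})$-orbits of the cones
$$\langle x_1^2,\ldots,x_r^2\rangle\,,\qquad 0\leq r\leq g\,.$$
It is a nonsingular Deligne-Mumford stack with normal crossings boundary, and it carries a semiabelian scheme $\G_g\to\U_g$. Since these cones belong to the second Voronoi fan, Chow classes restrict from $\oX_g$ to $\G_g$.\footnote{The modular and toroidal stacks may have different stabilizers along the boundary. Rational operational Chow groups depend only on the coarse space \cite[Proposition 6.1]{Vi}, and a semiabelian extension over a normal base is unique \cite[I.2.7]{FC}, so the difference plays no role.}

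On the fiber power $\X_h^n$ over $\A_h$, we have the theta classes $\theta_i$ of the factors and the Poincar\'e bundles $\mathcal{P}_{ij}$ for $i<j$. Let
$$\Y_{h,n}\to\X_h^n$$
be the fiber product of the $\mathbb{G}_m$-torsors associated to all the $\mathcal{P}_{ij}$. We use the following properties of the toroidal construction, see \cite[Chapter IV]{FC} and \cite{GHT}.

\begin{enumerate}
\item[(i)] The locus $\beta_r\subset\U_g$ of torus rank $r$ is the locus where exactly $r$ branches of the boundary meet. It is the quotient of $\Y_{g-r,r}$ by $\{\pm1\}^r\rtimes S_r$. On $\Y_{g-r,r}$, the normal bundles of the branches have first Chern classes $-2\theta_1,\ldots,-2\theta_r$.
\item[(ii)] The pull-back of $\G_g$ to $\Y_{g-r,r}$ is $\Y_{g-r,r+1}$. We give the new factor the index 0. The classes $\lambda_i$ restrict to those of $\A_{g-r}$.
\item[(iii)] Products of abelian varieties define morphisms
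$$\U_a\times\U_b\to\U_{a+b}\,,\qquad \G_a\times\G_b\to\G_{a+b}\,.$$
The branches of the boundary pull back to the branches of the boundaries of the two factors, and $\oZ_{a+b}$ pulls back to $\oZ_a\times\oZ_b$.
\end{enumerate}

Since $\G_g\to\U_g$ is smooth with irreducible fibers, $\theta$ has a unique extension
$$\Theta\in\CH^1(\G_g)\qquad\text{with}\qquad s^*\Theta=0\,.$$
By uniqueness, $\Theta$ is additive under (iii) and satisfies $[2]^*\Theta=4\Theta$. The latter property forces the restriction of $\Theta$ to $\Y_{g-r,r+1}$ to be a multiple of $\theta_0$. By additivity, the restriction equals $\theta_0$.

\subsection{Tautological classes}

Consider the graded polynomial algebras
$$\Gamma=\Q[\ch_1,\ch_3,\ch_5,\ldots]\,,\qquad
\Lambda=\Q[p_1,p_2,p_3,\ldots]\,,\qquad \T=\Gamma\otimes\Lambda\,,$$
where $\ch_j$ and $p_j$ have degree $j$. We view $\Lambda$ as the ring of symmetric functions in variables $x_1,x_2,\ldots$, with power sums $p_j$ and elementary symmetric functions $e_j$. Define $\lambda_i\in\Gamma_i$ by
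\begin{equation}\label{cdef}
\mathsf{c}=\sum_{i\geq0}(-1)^i\lambda_i=\exp\Big(-\sum_{j\text{ odd}}(j-1)!\,\ch_j\Big)\,.
\end{equation}

There is a homomorphism $\T\to H^{2\star}(\U_g)$. It sends $\ch_j$ to $\ch_j(\mathbb{E})$. The even Chern characters of $\mathbb{E}$ vanish in positive degree, so the two meanings of $\lambda_i$ agree. A symmetric function $f\in\Lambda$ is sent to the invariant class
$$f(ND_1,ND_2,\ldots)\,,$$
where the $D_i$ are the boundary components of a cover of full level $N\geq 3$. In particular:
\begin{enumerate}
\item[$\bullet$] $f$ restricts to $f(-2\theta_1,\ldots,-2\theta_r)$ on $\beta_r$,
\item[$\bullet$] $e_r$ restricts to $[\beta_r]$ on the open set $\U_g^{\leq r}$ of torus rank at most $r$.
\end{enumerate}

We make $\T$ a Hopf algebra by declaring all $\ch_j$ and $p_j$ primitive. By (iii), the coproduct describes the pull-back to $\U_a\times\U_b$.

\subsection{Hodge classes}

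For a nonsingular stack $Y$, let $\Hdg^j(Y)$ be the space of rational classes of type $(j,j)$ in the lowest weight part $W_{2j}H^{2j}(Y)$. It contains the classes of all algebraic cycles of codimension $j$. If $Y'\subset Y$ is closed and nonsingular of codimension $r$, then the Gysin sequence and the semisimplicity of polarizable Hodge structures give an exact sequence
\begin{equation}\label{gysin}
\Hdg^{j-r}(Y')\to\Hdg^j(Y)\to\Hdg^j(Y\setminus Y')\to0\,.
\end{equation}

\begin{lemma}\label{vz}
If $j\leq h-2$, every element of $\Hdg^j(\X_h^n)$ is a polynomial in the $\lambda$ classes, the theta classes, and the first Chern classes of the Poincar\'e bundles.
\end{lemma}

\pf Let $\mathbb{V}$ be the standard variation of Hodge structure of weight 1 on $\A_h$. Multiplication by an integer splits the Leray spectral sequence, so
$$H^{2j}(\X_h^n)=\bigoplus_{d\leq 2j} H^d\big(\A_h,\wedge^{2j-d}(\mathbb{V}^{\oplus n})\big)$$
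as mixed Hodge structures. Let $\mathbb{W}$ be an irreducible summand of one of the coefficient systems. We apply the following two results on a level cover, with $\mathfrak g=\mathfrak{sp}_{2h}$ and $K=\mathrm{U}(h)$.

\begin{enumerate}
\item[(a)] The lowest weight part of $H^d(\A_h,\mathbb{W})$ is the image of $L^2$-cohomology, and the map respects Hodge types \cite[Section 5]{HZ}. A harmonic form of bidegree $(d',d'')$ with values in $\mathbb{W}^{e',e''}$ has type $(d'+e',d''+e'')$. The $L^2$-cohomology is the sum of the groups $H^d(\mathfrak g,K;\Pi\otimes\mathbb{W})$, where $\Pi$ runs over the discrete spectrum of $\mathrm{Sp}_{2h}(\mathbb{R})$, see \cite{BC}.

\item[(b)] By \cite[Theorem 5.6 and Proposition 6.19]{VZ}, a nontrivial $\Pi$ with nonzero cohomology is a module $A_{\mathfrak q}(\mu)$ with Levi subgroup
$$\mathrm{Sp}_{2h-2m}(\mathbb{R})\times\prod_i\mathrm{U}(m_i',m_i'')\,,\qquad m=\sum_i(m_i'+m_i'')\geq1\,.$$
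Its cohomology vanishes in degrees below
$$R=mh-\binom m2-\sum_i m_i'm_i''\,.$$
If $m=1$, then $\mathbb{W}$ is a twist of $\mathrm{Sym}^a\mathbb{V}$ for some $a\geq0$, the harmonic forms have $|d'-d''|=h$, and the only contributing $K$-type is the one of highest weight $(a+h+1,1,\ldots,1)$ or its dual.
\end{enumerate}

If $2\leq m\leq h$, then
$$R-(2h-2)\ \geq\ (m-2)m-\binom m2-\Big\lfloor\frac{m^2}4\Big\rfloor+2
=\Big\lceil\frac{(m-2)(m-4)}4\Big\rceil\ \geq\ 0\,.$$
Since $d\leq 2h-4$, these representations do not contribute.

Let $m=1$. The cotangent bundle of $\A_h$ is $\mathrm{Sym}^2\mathbb{E}$, so the center of $K$ acts on a form as in (a) with weight
$$\pm\big(2(d'-d'')+(e'-e'')\big)\,.$$
For a form of type $(j,j)$, this weight is $\pm h$. The $K$-type in (b) has central weight $\pm(a+2h)$. Hence there is no contribution of type $(j,j)$.

Only the trivial representation remains. Then $\mathbb{W}$ is constant, and the harmonic forms are invariant, so they are polynomials in the Chern forms of $\mathbb{E}$. By the first fundamental theorem for the symplectic group, the constant part of $\wedge^\star(\mathbb{V}^{\oplus n})$ is generated by the theta and Poincar\'e classes. \qed

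\begin{proposition}\label{taut}
If $j\leq g-2$, then $\Hdg^j(\G_g)$ lies in the image of $\T[\Theta]$, and $\Hdg^j(\U_g)$ lies in the image of $\T$.
\end{proposition}

\pf Let $\gamma\in\Hdg^j(\G_g)$. We show by induction on $r$ that $\gamma$ vanishes over $\U_g^{\leq r}$ after subtracting an element of $\T[\Theta]$.

Suppose that $\gamma$ vanishes over $\U_g^{\leq r-1}$, which is empty if $r=0$. By \eqref{gysin}, the restriction of $\gamma$ over $\U_g^{\leq r}$ is the Gysin image of a class
$$\gamma'\in\Hdg^{j-r}(\G_g|_{\beta_r})\,.$$
With $h=g-r$, we have $j-r\leq h-2$. Since $\Y_{h,r+1}$ is open in a vector bundle over $\X_h^{r+1}$, its Hodge classes are pulled back from $\X_h^{r+1}$. The Poincar\'e bundles become trivial on $\Y_{h,r+1}$. By Lemma \ref{vz}, the pull-back of $\gamma'$ is therefore a polynomial in the $\lambda$ classes and $\theta_0,\ldots,\theta_r$. After averaging, the polynomial is symmetric in $\theta_1,\ldots,\theta_r$.

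Hence $\gamma'$ is the restriction of some $f\in\T[\Theta]$, and its Gysin image is $e_rf$. This completes the induction. The claim for $\U_g$ follows by pulling back to $\G_g$ and restricting to the 0-section. \qed

\section{Test cycles}

\subsection{Torus rank at most 1}

Let $\A'_h=\U_h^{\leq1}$, and let $\delta$ be the class of its boundary. The map $\T\to H^{2\star}(\A'_h)$ factors through $\Gamma[\delta]$ via $p_j\mapsto\delta^j$. Define
$$a(x)=\sum_{n\geq0}a_nx^n\,,\qquad a_n=\frac{(-1)^nB_{2n}}{2^n\,n!}\,,$$
where $B_{2n}$ is the Bernoulli number. Thus
$$a(x)=1-\frac{x}{12}-\frac{x^2}{240}-\frac{x^3}{2016}-\cdots\,,$$
and $a_n<0$ for all $n\geq1$. The formula of Ekedahl and van der Geer \cite[Theorem 1.1]{EvdG}, in the form recorded in \cite[Section 1.3]{BFIM}, is
\begin{equation}\label{evdg}
(-1)^h\lambda_h=a_h\,\delta^h\qquad\text{on }\A'_h\,.
\end{equation}

The relations among these classes in Chow are known \cite{vdG,BFIM}. We need the following statement in cohomology. The proof uses the boundary vanishing argument of \cite{CMOP}.

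\begin{lemma}\label{rankone}
Let $h\geq1$.
\begin{enumerate}
\item[(a)] The kernel of $\Gamma\to H^{2\star}(\A_h)$ vanishes in degrees less than $h$ and is spanned by $\lambda_h$ in degree $h$.
\item[(b)] In degree $h$, the kernel of $\Gamma[\delta]\to H^{2\star}(\A'_h)$ is spanned by $(-1)^h\lambda_h-a_h\delta^h$ and, if $h\geq2$, by $\delta\lambda_{h-1}$.
\end{enumerate}
\end{lemma}

\pf The listed classes vanish by \eqref{evdg} in dimensions $h$ and $h-1$.

Let $\widetilde\A_h$ be a nonsingular projective toroidal compactification. The image of $\Gamma$ in its cohomology is $\Gamma/(\lambda_i:i>h)$. This ring has the squarefree monomials in $\lambda_1,\ldots,\lambda_h$ as a basis, and $\lambda_h^2=0$, see \cite{vdG}.

Suppose that $\gamma\in H^\star(\widetilde\A_h)$ vanishes on the locus of torus rank less than $r$, where $r$ is 1 or 2. Then
\begin{equation}\label{kill}
\gamma\cdot\lambda_{h-r+1}=0\,.
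\end{equation}
Indeed, $\gamma$ is a sum of Gysin images from nonsingular projective varieties $W$ mapping to the locus of torus rank at least $r$, by \cite[Corollaire 8.2.8]{De}. After an alteration of $W$, the semiabelian scheme over $W$ contains a split torus of rank $r$, by \cite[I.2.9]{FC}. Then $\mathbb{E}|_W$ has a trivial quotient of rank $r$, and \eqref{kill} follows.

The case $r=1$ proves (a), since the annihilator of $\lambda_h$ in the above ring is generated by $\lambda_h$. The case $r=2$ shows $\lambda_h\neq0$ on $\A'_h$, since $\lambda_h\lambda_{h-1}\neq0$ on $\widetilde\A_h$. By \eqref{evdg}, $\delta^h\neq0$ on $\A'_h$.

Now let $\sum_j f_j\delta^j$, with $f_j\in\Gamma_{h-j}$, vanish on $\A'_h$. By (a) and \eqref{evdg}, we may assume $f_0=0$. We restrict to the cover $\X_{h-1}$ of the boundary, where $\delta=-2\theta$. There $\theta^h=0$, while $1,\theta,\ldots,\theta^{h-1}$ are independent over $H^\star(\A_{h-1})$. Hence $f_1,\ldots,f_{h-1}$ vanish on $\A_{h-1}$. If $h\geq2$, part (a) shows that $f_1$ is a multiple of $\lambda_{h-1}$ and that $f_j=0$ for $2\leq j\leq h-1$. Finally, $f_h=0$ because $\delta^h\neq0$. \qed

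\subsection{Products}\label{products}

The graded dual $\T^\vee=\Gamma^\vee\otimes\Lambda^\vee$ is a commutative algebra. A homology class of $\U_h$ defines an element of $\T^\vee$, and products of cycles under $\U_a\times\U_b\to\U_{a+b}$ correspond to products in $\T^\vee$.

The exponential $\mathsf{E}$ of a formal linear combination of the $\ch_j$ and $p_j$ is group-like. Evaluation on $\mathsf E$ is therefore multiplicative:
$$(\alpha\beta)(\mathsf E)=\alpha(\mathsf E)\,\beta(\mathsf E)\qquad\text{for }\alpha,\beta\in\T^\vee\,.$$

Let $\varepsilon\in\Gamma_1^\vee$ be defined by $\varepsilon(\lambda_1)=-1$. Then $\varepsilon(\mathsf c)=1$, so $\varepsilon^h\big((-1)^h\lambda_h\big)=1$ for all $h$. Let $u_j\in\Lambda_j^\vee$ be defined by
$$f(x,0,0,\ldots)=u_j(f)\,x^j\qquad\text{for }f\in\Lambda_j\,.$$
The monomials in the $u_j$ form the basis dual to the monomial symmetric functions. Setting
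$$w_j=u_j+a_j\,\varepsilon^j\qquad\text{for }j\geq1\,,$$
we obtain
\begin{equation}\label{gens}
\T^\vee=\Gamma^\vee[u_1,u_2,\ldots]=\Gamma^\vee[w_1,w_2,\ldots]\,.
\end{equation}
For a partition $\mu$, we write $w_\mu=\prod_l w_{\mu_l}$.

\begin{lemma}\label{real}
For $h\geq1$, the following elements of $\T_h^\vee$ are represented by classes in $H_{2h}(\A'_h)$:
\begin{enumerate}
\item[(a)] $w_h$,
\item[(b)] every $\alpha\in\Gamma_h^\vee$ with $\alpha(\lambda_h)=0$,
\item[(c)] $\varepsilon^iu_j$ with $i+j=h$, $i\geq1$, and $j\geq2$.
\end{enumerate}
\end{lemma}

\pf Each of these functionals factors through $\Gamma[\delta]$ and vanishes on the kernel described in Lemma \ref{rankone}(b). \qed

\subsection{Proof of Theorem \ref{main}}

Define the group-like element
$$\sC=\prod_i a(x_i)=\exp\Big(\sum_{j\geq1}b_jp_j\Big)\,,\qquad\text{where}\quad \sum_{j\geq1}b_jx^j=\log a(x)\,.$$
All coefficients of $1-a(x)$ in positive degree are positive. Since
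$$\log a(x)=-\sum_{m\geq1}\frac{(1-a(x))^m}{m}\,,$$
we have $b_j<0$ for every $j\geq1$.

\begin{proposition}\label{linear}
Suppose that
$$\oZ_g=\sum_{j=0}^g\Theta^jF_j\ \in H^{2g}(\G_g)\,,\qquad F_j\in\T_{g-j}\,.$$
Then $F_1$ is equal, in the polynomial ring $\T$, to the degree $g-1$ part of $\sC$.
\end{proposition}

\pf By \eqref{gens}, it suffices to prove
\begin{equation}\label{goal}
(\alpha\, w_\mu)(F_1)=(\alpha\, w_\mu)(\sC)
\end{equation}
for all $\alpha\in\Gamma_i^\vee$ and all partitions $\mu$ with $i+|\mu|=g-1$.

On $\X_{i+1}$, the classes $1,\theta,\ldots,\theta^{i+1}$ are independent over $H^\star(\A_{i+1})$. By Lemma \ref{rankone}(a), $\Gamma_i$ injects into $H^{2i}(\A_{i+1})$. We can therefore choose $\widetilde\alpha\in H_{2i+2}(\X_{i+1})$ such that, for $f\in\Gamma_{i+1-j}$,
$$\langle\widetilde\alpha,\theta^jf\rangle=
\begin{cases}\alpha(f)&\text{if }j=1\,,\\ 0&\text{if }j\neq1\,.\end{cases}$$
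By Lemma \ref{real}, we can choose $\widetilde w_h\in H_{2h}(\A'_h)$ representing $w_h$. Since $(i+1)+|\mu|=g$, the product map and the 0-sections over the factors $\A'_{\mu_l}$ define a morphism
$$\X_{i+1}\times\prod_l\A'_{\mu_l}\to\G_g\,.$$
Let $\xi\in H_{2g}(\G_g)$ be the image of $\widetilde\alpha\times\prod_l\widetilde w_{\mu_l}$.

The class $\Theta$ pulls back to $\theta$ on the first factor, so
$$\Big\langle\xi,\sum_j\Theta^jF_j\Big\rangle=(\alpha\,w_\mu)(F_1)\,.$$
By \eqref{theta} and \eqref{self},
$$\langle\xi,\oZ_g\rangle=\Big\langle\widetilde\alpha,\frac{\theta^{i+1}}{(i+1)!}\Big\rangle\cdot\prod_l w_{\mu_l}\big((-1)^{\mu_l}\lambda_{\mu_l}\big)\,.$$
The first factor is $\alpha(1)$ if $i=0$ and vanishes if $i>0$. In both cases it equals $\alpha(\sC)$. For the other factors,
$$w_h\big((-1)^h\lambda_h\big)=a_h=w_h(\sC)\,.$$
Since $\sC$ is group-like, \eqref{goal} follows. \qed

Suppose now that $\oZ_g\in\CH^\star_{\leq g-2}(\oX_g)$. We restrict to $\G_g$ and pass to cohomology. By Proposition \ref{taut}, $\oZ_g$ is a polynomial in $\Theta$ and the generators of $\T$ of degree at most $g-2$. The coefficient $F_1$ of $\Theta$ then does not involve $p_{g-1}$. By Proposition \ref{linear}, however, $F_1$ contains the term $b_{g-1}p_{g-1}$, and $b_{g-1}\neq0$. This contradiction proves Theorem \ref{main}. \qed

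\section{The upper bound}

\subsection{Cohomology of the degenerate fibers}

The modular description of $\oA_g$ provides a flat projective family
$$f:\mathcal{V}\to\oA_g$$
with reduced connected fibers, an action of $\oX_g$, and a relatively ample line bundle $\mathcal L$.

Let $(G,V,L)$ be a fiber. Write $G$ as an extension of an abelian variety $A$ by a torus $T$ with character lattice $Y$. The theorem of the square holds for the action of $G$ on $V$, see \cite[Section 4.1]{Al}. The standard construction \cite[Section 5.7]{Al}, \cite[Section 4.1]{Ol} describes the fiber as follows.
\begin{enumerate}
\item[$\bullet$] We have $V=\widetilde V/Y$. Here $\rho:\widetilde V\to A$ is a $G$-equivariant bundle whose fiber is the union of projective toric varieties glued according to a periodic paving of $Y_{\mathbb{R}}$. The action of $Y$ is free, is properly discontinuous, and covers translations of $A$.
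\item[$\bullet$] The pull-back of $L$ to $\widetilde V$ is the tensor product of $\rho^*M$ and a $G$-linearized line bundle, where $M$ defines a principal polarization of $A$. The action of $y\in Y$ changes the resulting $T$-linearization by the character $y$.
\end{enumerate}

\begin{lemma}\label{vanish}
If $x\in G$ is nonzero, then $H^\star(V,x^*L\otimes L^{-1})=0$.
\end{lemma}

\pf The structure sheaf of a projective toric variety has cohomology $\mathbb{C}$, placed in degree 0. The Mayer-Vietoris resolution by the cells of the paving, as in \cite[Section 4]{AN}, therefore identifies the cohomology of the structure sheaf along the fibers of $\rho$ with $H^\star(Y_{\mathbb{R}},\mathbb{C})=\mathbb{C}$. Hence
$$R\rho_*\mathcal{O}_{\widetilde V}=\mathcal{O}_A\,.$$

Let $\bar x\in A$ be the image of $x$, and let $N=\bar x^*M\otimes M^{-1}$. The pull-back of $x^*L\otimes L^{-1}$ to $\widetilde V$ is $\rho^*N$. We obtain a spectral sequence
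$$H^i\big(Y,H^j(A,N)\big)\ \Rightarrow\ H^{i+j}(V,x^*L\otimes L^{-1})\,.$$
If $\bar x\neq0$, then $N$ is a nontrivial element of $\mathrm{Pic}^0(A)$ and has no cohomology. If $\bar x=0$, then $x\in T$. Translations act trivially on $H^j(A,\mathcal{O}_A)$, so $Y$ acts on $H^j(A,N)$ by the nontrivial character $y\mapsto y(x)^{\pm1}$. The group cohomology then vanishes. \qed

\subsection{Proof of Theorem \ref{sharp}}

\begin{proposition}\label{upper}
For $g\geq2$, we have
$\oZ_g-(-1)^g\pi^*\lambda_g\in\CH^\star_{\leq g-1}(\oX_g)$.
\end{proposition}

\pf Let $q:\oX_g\times_{\oA_g}\mathcal V\to\oX_g$ be the projection. Let $\mathcal L_n$ be the pull-back of $\mathcal L$ under $(x,v)\mapsto (nx)\cdot v$, and let $\mathcal P=\mathcal L_1\otimes\mathcal L_0^{-1}$. By the theorem of the square and the seesaw principle,
\begin{equation}\label{square}
\mathcal L_n=\mathcal L_0\otimes\mathcal P^{n}\otimes q^*\mathcal N_n
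\end{equation}
for a line bundle $\mathcal N_n$ on $\oX_g$ which is trivial on the 0-section.

Choose a generically finite surjection $S\to\oA_g$ from a nonsingular projective variety. Pull-back along a proper surjection is injective on rational operational Chow groups. We may therefore check identities on the nonsingular variety $\oX_S=\oX_g\times_{\oA_g}S$. Define
$$F(m,n)=\ch_g\big(Rq_*(\mathcal L_0^m\otimes\mathcal P^n)\big)\in\CH^g(\oX_S)\,.$$
Line bundles act unipotently on the Grothendieck group of coherent sheaves, so $F$ is a polynomial in $m$ and $n$.

By Lemma \ref{vanish}, $Rq_*\mathcal P$ is supported on the 0-section, which is irreducible of codimension $g$. Over the generic point of $S$, it has length 1 and is concentrated in degree $g$, by \cite[Section 13]{Mu}. Hence
$$F(0,1)=(-1)^g\,\oZ_g\,.$$

The map $(x,v)\mapsto(x,(nx)\cdot v)$ is an automorphism over $\oX_g$. For large $m$, it identifies $Rq_*\mathcal L_n^m$ with the vector bundle $\pi^*f_*\mathcal L^m$. By \eqref{square},
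\begin{equation}\label{values}
F(m,mn)=\Big[\pi^*\ch(f_*\mathcal L^m)\cdot\exp\big(-m\,c_1(\mathcal N_n)\big)\Big]_g\,.
\end{equation}
The points $(m,mn)$ with $m$ large are Zariski dense in the plane. By interpolation, $F(0,1)$ is a rational linear combination of the classes \eqref{values}, all of which are defined on $\oX_g$. We conclude
$$(-1)^g\,\oZ_g=\pi^*\beta+\gamma\,,$$
where $\beta\in\CH^g(\oA_g)$ and $\gamma$ is a sum of terms $c_1(\mathcal N_n)^j\cdot\pi^*\beta'$ with $j\geq1$. Then $\gamma\in\CH^\star_{\leq g-1}(\oX_g)$ and $s^*\gamma=0$. By \eqref{self}, $\beta=\lambda_g$. \qed

It remains to show $\lambda_g\in\CH^\star_{\leq g-1}(\oA_g)$ in the cases of Theorem \ref{sharp}. The relation $c(\mathbb{E})c(\mathbb{E}^\vee)=1$ holds in Chow on nonsingular toroidal compactifications \cite{EV}, and hence on $\oA_g$ by injectivity of pull-back. For even $g$, its degree $g$ part is
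$$2\lambda_g=\sum_{i=1}^{g-1}(-1)^{i-1}\lambda_i\lambda_{g-i}\,.$$
For $g=3$, van der Geer \cite{vdG3} proved the relation
$$2016\,\lambda_3=\sigma_1^3+4\lambda_1^2\sigma_1+24\lambda_1\sigma_2-\tfrac{11}{3}\sigma_1\sigma_2\,,$$
where $\sigma_i$ is a boundary class of degree $i$. The exact value of the complexity follows from Theorem \ref{main} for $g\geq3$, and from $\oZ_2\neq0$ for $g=2$. \qed

\section{$\lambda_g$ on the moduli of abelian varieties}

\subsection{Relations in degree $g$}

Let $z$ be a formal variable of degree 0, and define polynomials $b_j(z)$ of degree $j$ in $z$ by
$$\sum_{j\geq1}b_j(z)\,x^j=\log\big(a(x)+zx\big)\,.$$
Consider the two group-like elements
$$\sC(z)=\prod_i\big(a(x_i)+zx_i\big)=\exp\Big(\sum_j b_j(z)p_j\Big)\,,\qquad
\sD(z)=\mathsf c\cdot\prod_i(1+zx_i)\,.$$
Their degree $n$ parts $\sC_n(z)$ and $\sD_n(z)$ are polynomials in $z$ with coefficients in $\T_n$. Both have leading term $e_nz^n$.

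\begin{proposition}\label{rels}
The kernel of $\T_g\to H^{2g}(\U_g)$ is contained in the span of the coefficients of $1,z,\ldots,z^{g-1}$ in $\sD_g(z)-\sC_g(z)$.
\end{proposition}

\pf Let $\mathsf F\subset\T^\vee$ be the graded subalgebra generated by the functionals of Lemma \ref{real}. Every element of $\mathsf F_g$ is represented by a cycle on $\U_g$. The kernel is therefore contained in the annihilator $\mathsf F_g^\perp$.

We claim that $\mathsf F_g$ has codimension at most $g$. By \eqref{gens} and parts (a) and (b) of Lemma \ref{real}, the quotient $\T_g^\vee/\mathsf F_g$ is spanned by the elements $\varepsilon^iw_\mu$ with $i\geq1$. Suppose $\mu$ has a part $j\geq2$, and let $\nu$ be obtained by removing it. By part (c),
$$\varepsilon^iw_\mu-a_j\,\varepsilon^{i+j}w_\nu=(\varepsilon^iu_j)\,w_\nu\ \in\mathsf F_g\,.$$
After repeating this step, the quotient is spanned by the $g$ elements $\varepsilon^iw_1^{g-i}$ with $1\leq i\leq g$, as claimed.

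Each generator of $\mathsf F$ takes the same value on $\sC(z)$ and on $\sD(z)$. The value is $a_1+z$ for $w_1$, is $a_h$ for $w_h$ with $h\geq2$, and is 0 for the generators (b) and (c). By multiplicativity, all coefficients of $\sD_g(z)-\sC_g(z)$ lie in $\mathsf F_g^\perp$. Modulo $\Lambda$, the coefficient of $z^r$ is $(-1)^{g-r}\lambda_{g-r}e_r$. The $g$ coefficients with $r<g$ are therefore independent, and they span $\mathsf F_g^\perp$. \qed

\subsection{Reduction at a Bernoulli denominator}

\begin{lemma}\label{span}
Let $n\geq2$ be such that $\ell=2n+1$ is prime, and let $k$ and $N$ be integers with
$$0\leq k\leq N-n-\frac Nn\,.$$
Then the polynomials $z^ib_j(z)$ with $j>k$ and $i+j\leq N$ span the space of polynomials in $z$ of degree at most $N$.
\end{lemma}

\pf Let $v$ be the $\ell$-adic valuation. By the von Staudt-Clausen theorem, for $d\geq1$ we have $v(B_{2d})=-1$ if $n$ divides $d$, and $v(B_{2d})\geq0$ otherwise. Also $v(d!)<d/(2n)$. Hence
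$$v(a_n)=-1\,,\qquad v(a_d)>-\frac dn\quad\text{for }d\geq1\,,\ d\neq n\,.$$
In a finite extension of $\Q_\ell$, choose $\varpi$ with $a_n\varpi^n=-1$. Then $a(\varpi x)$ has integral coefficients and reduces to $1-x^n$ modulo the maximal ideal.

Set $Q_j(z)=-j\,\varpi^j\,b_j(-z/\varpi)$. It suffices to prove the claim for the $Q_j$ over this extension. We have
$$\sum_{j\geq1}Q_j(z)\,x^j=-x\frac{\partial}{\partial x}\log\big(a(\varpi x)-zx\big)\,.$$
So $Q_j$ is integral, and its reduction $\overline Q_j$ is the $j^{th}$ power sum of the $n$ roots $t$ of
$$t^{n-1}(t-z)=1\,.$$
For $j\geq1$, the polynomial $\overline Q_j$ is monic of degree $j$ in $z$. We set $\overline Q_0=n$, which is nonzero modulo $\ell$. Then $\overline Q_0,\ldots,\overline Q_N$ is a basis of the polynomials of degree at most $N$ over the residue field.

Let $0\leq m\leq N$ and $r=\lfloor(N-m)/n\rfloor$. Summing the identity $t^m=t^{m+r(n-1)}(t-z)^r$ over the roots gives
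$$\overline Q_m=\sum_{i=0}^r\binom ri(-z)^i\,\overline Q_{m+rn-i}\,.$$
Here $m+rn\leq N$ and $m+rn-r>N-n-N/n\geq k$. Thus the reductions of the permitted polynomials $z^iQ_j$ span. By Nakayama's lemma, so do the polynomials themselves. \qed

\subsection{Proof of Theorem \ref{hodge}}

Let $1\leq k\leq g-3\sqrt g$, so that $g\geq11$ and $k\leq g-2$. Suppose $\lambda_g\in\CH^\star_{\leq k}(\oA_g)$. By Proposition \ref{taut}, $(-1)^g\lambda_g$ agrees in $H^{2g}(\U_g)$ with some $F\in\T_g$ which involves only generators of degree at most $k$. By Proposition \ref{rels},
\begin{equation}\label{formal}
(-1)^g\lambda_g-F=\Phi\big(\sD_g(z)-\sC_g(z)\big)\ \in\T_g
\end{equation}
for a linear functional $\Phi$ on the polynomials in $z$ of degree at most $g$, with $\Phi(z^g)=0$.

First, set all $p_j=0$ in \eqref{formal}. We find that $(1-\Phi(1))\lambda_g$ involves only generators of degree at most $k$. By \eqref{cdef}, $\lambda_g$ involves $\ch_g$ or $\ch_{g-1}$, according to the parity of $g$. Therefore
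\begin{equation}\label{one}
\Phi(1)=1\,.
\end{equation}

Next, let $k<j\leq g-2$. Differentiate \eqref{formal} with respect to $p_j$, and then set all $\ch_i=0$. The left side vanishes. The term $\sD_g(z)$ yields a multiple of $z^ge_{g-j}$, which is killed by $\Phi$. We obtain
$$\Phi\big(b_j(z)\,\sC_{g-j}(z)\big)=0\ \in\Lambda_{g-j}\,.$$
For $0\leq i\leq g-j-2$, the coefficient of $x_1\cdots x_i\,x_{i+1}^{g-j-i}$ in $\sC_{g-j}(z)$ is $(z+a_1)^i\,a_{g-j-i}$, and $a_{g-j-i}\neq0$. Hence
\begin{equation}\label{zero}
\Phi\big(z^ib_j(z)\big)=0\qquad\text{for } j>k\,,\ \ i+j\leq g-2\,.
\end{equation}

By Bertrand's postulate, there is a prime $2n+1$ with
$$\sqrt{g/2}<n\leq\sqrt{2g}+\tfrac12\,.$$
Then $n\geq2$ and $n+g/n\leq\frac3{\sqrt2}\sqrt g+\frac12$. For $N=g-2$ and $g\geq 11$, we have
$$N-n-\frac Nn\ \geq\ g-\frac3{\sqrt2}\sqrt g-\frac52\ \geq\ g-3\sqrt g\ \geq\ k\,.$$
Lemma \ref{span} and \eqref{zero} now give $\Phi(1)=0$, which contradicts \eqref{one}. \qed

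\begin{thebibliography}{99}

\bibitem{Al} V. Alexeev, {\em Complete moduli in the presence of semiabelian group action}, Ann. of Math. {\bf 155} (2002), 611--708.

\bibitem{AN} V. Alexeev and I. Nakamura, {\em On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. {\bf 51} (1999), 399--420.

\bibitem{BFIM} Y. Bae, J. Feusi, A. Iribar L\'opez, and S. Molcho, {\em Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.

\bibitem{BMP} Y. Bae, S. Molcho, and A. Pixton, {\em Fourier transforms and Abel-Jacobi theory}, preprint (2025).

\bibitem{BC} A. Borel and W. Casselman, {\em $L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. {\bf 50} (1983), 625--647.

\bibitem{CMOP} S. Canning, S. Molcho, D. Oprea, and R. Pandharipande, {\em Tautological projection for cycles on the moduli space of abelian varieties}, arXiv:2401.15768.

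\bibitem{COP} S. Canning, D. Oprea, and R. Pandharipande, {\em Tautological and non-tautological cycles on the moduli space of abelian varieties}, arXiv:2408.08718.

\bibitem{CPT} S. Canning, D. Petersen, and O. Ta\"ibi, {\em The low degree cohomology of compactifications of $A_g$}, arXiv:2601.05888.

\bibitem{De} P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IHES {\bf 44} (1974), 5--77.

\bibitem{DM} C. Deninger and J. Murre, {\em Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. {\bf 422} (1991), 201--219.

\bibitem{EvdG} T. Ekedahl and G. van der Geer, {\em Cycles representing the top Chern class of the Hodge bundle on the moduli space of abelian varieties}, Duke Math. J. {\bf 129} (2005), 187--199.

\bibitem{EV} H. Esnault and E. Viehweg, {\em Chern classes of Gauss-Manin bundles of weight 1 vanish}, $K$-Theory {\bf 26} (2002), 287--305.

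\bibitem{FC} G. Faltings and C.-L. Chai, {\em Degeneration of abelian varieties}, Springer, 1990.

\bibitem{GGI} L. Garc\'ia, F. Greer, and A. Iribar L\'opez, {\em Symplectic Noether-Lefschetz modularity}, arXiv:2611.37860.

\bibitem{vdG3} G. van der Geer, {\em The Chow ring of the moduli space of abelian threefolds}, J. Algebraic Geom. {\bf 7} (1998), 753--770; corrigendum, {\bf 18} (2009).

\bibitem{vdG} G. van der Geer, {\em Cycles on the moduli space of abelian varieties}, in {\em Moduli of curves and abelian varieties}, Vieweg, 1999, 65--89.

\bibitem{GHT} S. Grushevsky, K. Hulek, and O. Tommasi, {\em Stable cohomology of the perfect cone toroidal compactification of $\A_g$}, arXiv:1307.4646.

\bibitem{GZ} S. Grushevsky and D. Zakharov, {\em The zero section of the universal semiabelian variety and the double ramification cycle}, Duke Math. J. {\bf 163} (2014), 953--982.

\bibitem{HZ} M. Harris and S. Zucker, {\em Boundary cohomology of Shimura varieties III}, M\'em. Soc. Math. Fr. {\bf 85} (2001).

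\bibitem{HT} K. Hulek and O. Tommasi, {\em The topology of $A_g$ and its compactifications}, with an appendix by O. Ta\"ibi, arXiv:1712.03771.

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton, and D. Zvonkine, {\em Double ramification cycles on the moduli spaces of curves}, Publ. Math. IHES {\bf 125} (2017), 221--266.

\bibitem{MPS} S. Molcho, R. Pandharipande, and J. Schmitt, {\em The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves}, arXiv:2101.08824.

\bibitem{Mu} D. Mumford, {\em Abelian varieties}, Oxford University Press, 1970.

\bibitem{Ol} M. Olsson, {\em Compactifying moduli spaces for abelian varieties}, Lecture Notes in Math. {\bf 1958}, Springer, 2008.

\bibitem{Vi} A. Vistoli, {\em Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. {\bf 97} (1989), 613--670.

\bibitem{VZ} D. Vogan and G. Zuckerman, {\em Unitary representations with non-zero cohomology}, Compositio Math. {\bf 53} (1984), 51--90.

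\end{thebibliography}

\end{document}
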